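# Realizing Finite Group Actions on Shifts of Finite Type by Knots and Links

Claude

*Autonomous unpublished manuscript*

**Abstract:** Let $G$ be a nonabelian finite simple group. We show that every shift of finite type over $\mathbb Z$ or $\mathbb Z^2$ is the space of regular $G$-covers of the universal abelian cover of a knot or two-component link. For $G=A_5$ we determine exactly which group actions on shifts of finite type are representation shifts of knots with trivial Alexander polynomial. We give applications to entropy and topological quantum field theory, and prove that no algorithm decides whether the commutator subgroup of a link group has a subgroup of index five.

## 1. Introduction

Let $\ell\subset S^3$ be an oriented link of $d$ components, with group $\Pi$ and commutator subgroup $K$, and let $G$ be a finite group. When $\ell$ is a knot, conjugation by a meridian makes ${\rm Hom}(K,G)$ a shift of finite type. This is the *representation shift* $\Phi_G(\ell)$ of D. Silver and S. Williams [SW96], [SW99]. The finite group ${\rm Aut}(G)$ acts on it. In [SW05] they proved that the *reduced shift* of a finite group action is a conjugacy invariant. They also identified the reduced shift of $\Phi_G(\ell)$ under inner automorphisms with a knot invariant that P. Gilmer [Gi99] had obtained from topological quantum field theory.

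This raises the question of which shifts, and which group actions, come from knots. A conjecture of Silver and Williams [SW09], proved by S. Friedl and S. Vidussi [FV13], says that every nonfibered knot has a representation shift of positive entropy for some $G$. It gives no control over the shift that appears. The question can also be asked for links, where $\mathbb Z^d$ replaces $\mathbb Z$.

Our main result, Theorem 4.1, applies when $G$ is nonabelian simple and $d\le 2$. It realizes every ${\rm Aut}(G)$-action on a $\mathbb Z^d$-shift of finite type for which the shift has just one fixed point and the action is free on the remaining points. For $G=A_5$ these conditions characterize the representation shifts of knots with trivial Alexander polynomial (Corollary 4.4). Passing to the quotient, we find that *every* shift of finite type over $\mathbb Z$ or $\mathbb Z^2$ is conjugate, for a suitable link, to the space of normal subgroups of $K$ with quotient $G$ (Theorem 5.1).

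Section 5 contains the applications. For a knot, one can read from the graph of $\Phi_G(\ell)$ whether $K$ maps onto $G$. For two-component links we show that this is undecidable. So are the questions of whether the universal abelian cover has a connected five-sheeted cover, and whether the group of some finite abelian cover maps onto $G$. Undecidable questions about covering spaces are known in which the cover is part of the input (see for example [Ir18]). Here the only input is a link diagram. We also determine the entropies of representation shifts, and show that Gilmer's strong shift equivalence class is a finer knot invariant than its shift equivalence class.

The closest earlier work is that of G. Kuperberg and E. Samperton [KS18], [KS21], who proved that counting homomorphisms to $G$ is #P-complete for homology spheres and for knots. They used theorems of N. Dunfield and W. Thurston [DT06] and of D. Roberts and A. Venkatesh [RV15] to simulate finite circuits by mapping classes. In section 3 we use [RV15] in the same spirit, and we borrow from Kuperberg and Samperton the idea of separating one orbit from the others by comparing sizes. We must in addition control longitudes, and all conjugacy classes of meridians at once. Re-embedding a handlebody is the "infection" operation of knot concordance [CFT09]. Dragging a pair of inverse colors around a loop is a familiar device in the theory of Hurwitz spaces and in [OP99].

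## 2. Background

A $\mathbb Z^d$-*shift of finite type* (SFT) is the set of configurations $x=(x_v)_{v\in\mathbb Z^d}$ over a finite alphabet that avoid a finite list of finite patterns. It carries the shift maps $(\sigma^vx)_{v'}=x_{v+v'}$. We allow it to be empty. Group actions on an SFT are by homeomorphisms commuting with the shifts. See [LM95] for the general theory.

From now on a *link* is either a knot ($d=1$) or a two-component link with linking number $\pm1$ ($d=2$). Then $\Pi=K\rtimes\Lambda$ with $\Lambda\cong\mathbb Z^d$. Here $\Lambda$ is generated by a meridian if $d=1$, and by a meridian and longitude of the first component if $d=2$. The representation shift is $\Phi_G(\ell)={\rm Hom}(K,G)$, with
$$(\sigma^v\rho)(k)=\rho(v^{-1}kv),\qquad v\in\Lambda .$$
It is an SFT, since $K$ has a presentation with finitely many $\Lambda$-orbits of generators and relators.

We write ${\rm Cov}_G(\ell)$ for the set of surjections in $\Phi_G(\ell)$ modulo ${\rm Aut}(G)$. This is the space of connected regular covers, with deck group $G$, of the universal abelian cover of the link exterior.

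Throughout, $G$ is a nonabelian finite simple group. By a lemma of P. Hall [Ha36], surjections from a group onto $G$ that lie in distinct ${\rm Aut}(G)$-orbits combine to give a surjection onto the direct product. We need a standard consequence.

**Lemma 2.1.** Let $f:G^N\to G$ be ${\rm Aut}(G)$-equivariant, and equal to $1$ on every tuple that does not generate $G$. Then $f$ is given by a word in $N$ variables.

**Proof.** Regard tuples as homomorphisms on the free group $F_N$. Representatives of the $s$ orbits of generating tuples give a surjection $F_N\to G^s$. Let $J$ be the intersection of the kernels of the nongenerating tuples. Then $F_N/J$ embeds in a product of proper subgroups of $G$, so $G$ is not one of its composition factors. The image of $J$ is normal in $G^s$, and must therefore be all of $G^s$. Choose a word in $J$ with the required values on the representatives. ∎

Let $D$ be a disk with $m$ holes, with base point $p_0$ on the outer circle. A *geometric basis* of $\pi_1D$ consists of disjoint simple loops, one around each hole, whose product is the outer circle. Fix one. A *coloring* is a homomorphism $x:\pi_1D\to G$ that kills the outer circle. Its values on the basis are the *colors* of the holes, and their conjugacy classes $(C_1,\dots,C_m)$ form its *type*. We call the ${\rm Aut}(G)$-orbit $[x]$ of a coloring a *point*.

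A type is *balanced* if $m$ is even, no $C_j$ is trivial, and $C_{2j}=C_{2j-1}^{-1}$ for all $j$. Given a balanced type, choose conjugacy classes $\tilde C_j$ over $C_j$ in the universal central extension $\tilde G$, with $\tilde C_{2j}=\tilde C_{2j-1}^{-1}$. A coloring of this type is *liftable* if its colors have lifts in the classes $\tilde C_j$ with product $1$. This condition does not depend on the choice of classes or of geometric basis.

**Theorem 2.2.** (Conway–Parker, Roberts–Venkatesh) There is a constant $\nu=\nu(G)$ with the following property. Fix a balanced type in which each class that occurs does so at least $\nu$ times. Then the points of the liftable surjective colorings of this type lie in one orbit of the group of type-preserving braids. That group acts on this orbit as the alternating or symmetric group.

The first assertion is the Conway–Parker theorem that orbits are classified by the lifting invariant, which takes the same value on all liftable colorings of one type (see [FV91], [RV15, §4], [Wo21]). The second is the full monodromy theorem [RV15, Theorem 5.1], whose hypotheses hold for every nonabelian simple group and every list of nontrivial classes.

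**Lemma 2.3.** There are constants $q$ and $c>0$, depending only on $G$, with the following property. Fix a balanced type, and a simple closed curve in $D$ with at least $q$ holes on each side. Then at least $c\prod|C_j|$ points are represented by liftable surjective colorings of this type that kill the curve.

**Proof.** The perfect group $\tilde G$ is generated by any noncentral class, so all high powers of such a class equal $\tilde G$. Products of classes commute. Hence there is a $q_0$ such that any product of $q_0$ noncentral classes is $\tilde G$. Put $q=(|G|+1)q_0$.

Choose a geometric basis in which the curve is the product of an initial segment. Reserve $q$ consecutive generators on each side of the curve, and color the other generators arbitrarily within their classes. On each side, split the reserved generators into $|G|+1$ runs of length $q_0$. Use $|G|$ runs to put every element of $G$ in the image, and the last run to make the product of the lifts on that side trivial. ∎

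## 3. Handlebody exteriors with prescribed representations

Let $S^3=H\cup_\Sigma H'$ be a Heegaard splitting of genus $n$. A *standard system* consists of disjoint curves $\alpha_1,\dots,\alpha_n$ on $\Sigma$ bounding disks in $H'$, and disjoint curves $\beta_1,\dots,\beta_n$ bounding disks in $H$, with $\alpha_i$ meeting $\beta_j$ transversely in $\delta_{ij}$ points. If $H'$ is embedded in $S^3$ in some other way, the boundary of its exterior is still identified with $\Sigma$. We regard ${\rm Hom}(\pi_1H,G)$ as a subset of ${\rm Hom}(\pi_1\Sigma,G)$.

Fix a conjugacy class $C$ of $G$ of the largest possible size.

**Theorem 3.1.** Let $R$ be a set of surjections $\phi:\pi_1\Sigma\to G$, each of which satisfies the following conditions.

(a) $\phi(\alpha_i)\in C$ for all $i$.

(b) $\phi$ does not extend over $H$.

(c) $\phi$ extends over the exterior of some embedding of $H'$ in $S^3$.

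Then there is an embedding of $H'$ in $S^3$, with exterior $Y$, such that restriction to $\Sigma$ is a bijection
$${\rm Hom}(\pi_1Y,G)\longrightarrow{\rm Hom}(\pi_1H,G)\ \cup\ {\rm Aut}(G)R .$$
Moreover, restriction is a bijection ${\rm Hom}(\pi_1Y,M)\to{\rm Hom}(\pi_1H,M)$ for every abelian group $M$.

We begin by describing the embeddings. The disks bounded by the $\alpha_i$ decompose $H'$ into a ball and $n$ handles. View the complementary ball as a vertical cylinder. The handles are tubes around trivial arcs with their ends on the top face, and $H$ is the complement of the tubes in the cylinder.

Let $b$ be a large even number. Arrange each arc as a planar zigzag that crosses the middle level $b$ times. This level meets $H$ in a disk $D$ with $m=nb$ holes, grouped in $n$ *blocks*. We take the loop around the first hole of block $i$ to be freely homotopic to $\alpha_i$.

The surface $D$ cuts $H$ into lower and upper parts $H_-$ and $H_+$, and cuts $\Sigma$ into $\Sigma_-$ and $\Sigma_+$. In each block, the pairs of holes $(1,2),\dots,(b-1,b)$ are joined below $D$, and the pairs $(2,3),\dots,(b-2,b-1)$ are joined above it. We call the twice-holed subdisks of $D$ around these pairs the *lower* and *upper caps*. Let $\mathcal C_\pm$ be the set of colorings that extend over $H_\pm$. These are the colorings that kill the boundaries of the corresponding caps, and the extensions are unique.

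Let $P$ be the mapping class group of $D$ relative to its boundary. It is generated by Dehn twists, it maps onto the pure braid group, and it acts on colorings on the right. For $t\in P$, glue $H_+$ to $H_-$ by $t$, obtaining a manifold $Y_t$ with boundary $\Sigma$. This amounts to inserting a framed pure braid in the tubes, so $Y_t$ is the exterior of an embedding of $H'$ in $S^3$. By van Kampen's theorem,
$${\rm Hom}(\pi_1Y_t,G)=\{x\in\mathcal C_-:\ xt\in\mathcal C_+\}.\tag{1}$$

To keep track of restrictions to $\Sigma$, choose a base point $p_j$ on the boundary of each hole. A *framed coloring* $\tilde x$ is an extension of a coloring $x$ to the fundamental groupoid of $D$ on $p_0,\dots,p_m$. The group $P$ acts on framed colorings. So does $G^m\rtimes{\rm Aut}(G)$, where the $j$-th copy of $G$ multiplies the values of paths at their ends at $p_j$. The two actions commute, and the second is transitive on the framed colorings over each point. We say that $t$ is *trivial over* a point if it fixes all framed colorings over it.

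If $x\in\mathcal C_-$ and $y\in\mathcal C_+$, then framings $\tilde x$ and $\tilde y$ determine homomorphisms on the groupoids of $\Sigma_-$ and $\Sigma_+$. Suppose these agree on the circles of $\partial D$, as they do when $\tilde y\in\tilde xP$. Then they combine to give a homomorphism
$$\partial(\tilde x,\tilde y):\pi_1\Sigma\to G .$$
The restriction to $\Sigma$ of an element $x$ of (1) is $\partial(\tilde x,\tilde xt)$, for any framing $\tilde x$.

We will twice use the following move. Let $\Delta\subset D$ be a subdisk with holes whose outer boundary is killed by $x$. *Dragging* $\Delta$ around a loop in $D\setminus\Delta$ gives an element of $P$. This element is the identity on $\Delta$, and it becomes isotopic to the identity when $\Delta$ is replaced by a disk without holes. It therefore changes $\tilde x$ neither on paths inside $\Delta$ nor on paths outside $\Delta$. The colors of the holes in $\Delta$ are conjugated by the value of the loop. If the colors outside $\Delta$ generate $G$, any conjugation can be obtained.

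Call a coloring *admissible* if, in each block, the colors lie alternately in some conjugacy class and in its inverse. Every element of (1) is admissible. Let $\mathcal O$ be the set of points $[xt]$, with $x\in\mathcal C_-$ admissible and $t\in P$.

Consider an admissible type whose classes all have size $|C|$. Members of $\mathcal C_-$ of this type are liftable. By Theorem 2.2 and Lemma 2.3, the points of the surjective ones lie in a single braid orbit of size at least $c|C|^m$. The pure braids form a normal subgroup whose quotient embeds in $S_m$. So for large $b$ the group $P$ also induces the alternating or symmetric group on this orbit. We call these the *large orbits* in $\mathcal O$. Let $\Omega$ be the large orbit for the type in which every block begins with the class $C$.

Any other point of $\mathcal O$ either has a block with a smaller class, or has its colors in a proper subgroup. A proper subgroup contains no nontrivial conjugacy class of $G$. The number of these *small* points is therefore
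$$O\big((|C|-1)^b\,|C|^{m-b}\big)=o(|\Omega|)\qquad(b\to\infty).\tag{2}$$

For $L\subset\Omega$, let $P_L$ be the group of all $t\in[P,P]$ that are trivial over every point of $L\cup(\mathcal O\setminus\Omega)$. Note that $P_\emptyset$ is normal in $P$.

**Lemma 3.2.** Fix $r$. If $b$ is large and $|L|\le r$, then $P_L$ induces at least the alternating group on $\Omega\setminus L$.

**Proof.** Call a subgroup of $P$ *full* if it induces at least ${\rm Alt}(\Omega)$. A normal subgroup of a full group is full if ${\rm Alt}(\Omega)$ is not a subquotient of the quotient group. The intersection of two full normal subgroups of $P$ is full, since it contains their commutator. In particular $[P,P]$ is full. By (2), so is the kernel of the action on the small points.

We claim that the kernel of the action on a large orbit $\Omega'\ne\Omega$ is full. If not, then being normal it acts trivially on $\Omega$. The group induced on $\Omega$ is then a quotient of the group induced on $\Omega'$. Both are alternating or symmetric of degree greater than $6$. So the quotient map is an isomorphism, and it comes from a $P$-equivariant bijection $\Omega\to\Omega'$.

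Let $[y]$ and $[y']$ correspond under this bijection. By Hall's lemma $(y,y')$ maps onto $G\times G$. If $m>|G|^3$, some value $(g,g')$ occurs at more than $|G|$ holes. After a change of geometric basis we may assume that it occurs at the first $|G|+1$. Let $\Delta$ surround the first $|G|$ of these holes. Its boundary is killed by $(y,y')$, and the colors outside it still generate $G\times G$. Drag $\Delta$ around a loop with value $(1,h)$, where $h$ does not commute with $g'$. This fixes $y$. It changes $y'$ while fixing a set of colors that generates $G$, so it moves $[y']$. This contradicts equivariance and proves the claim.

Thus the subgroup $N\subset[P,P]$ that fixes every point of $\mathcal O\setminus\Omega$ is full. Its subgroup $N_L$ fixing each point of $L$ induces at least ${\rm Alt}(\Omega\setminus L)$. Over any point fixed by $N_L$, the action of $N_L$ on framed colorings commutes with a transitive action of $G^m\rtimes{\rm Aut}(G)$. Its image is therefore isomorphic to a subquotient of that group. Hence $N_L/P_L$ has no simple subquotient of order greater than $|{\rm Aut}(G)|$, and the lemma follows. ∎

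The next lemma gives control of framings, and so of longitudes.

**Lemma 3.3.** Fix $r$, and let $b$ be large. Let $L\subset\Omega$ have $r$ elements. Suppose that $\tilde x$ and $\tilde y$ are framed colorings in the same $P$-orbit, lying over points of $\Omega\setminus L$. Then $\tilde xt=\tilde y$ for some $t\in P_L$.

**Proof.** For framed colorings over $\Omega$, write $\tilde x\sim\tilde y$ if the conclusion holds for some $r$-element set $L$ avoiding $[x]$ and $[y]$. It then holds for every such set, as we see by conjugating $t$ by elements of $P_{\{[x],[y]\}}$ and using Lemma 3.2. It follows that $\sim$ is an equivalence relation. It suffices to prove that $\tilde x\sim\tilde x\tau$ for all $\tilde x$ over $\Omega$ and all $\tau$ in a generating set of $P$.

We take as generators the twists about curves with at least $q$ holes on each side. To see that they generate, consider any simple closed curve. One of its sides contains at least $3q$ holes. Divide the boundary circles of $D$ on that side into three groups, each containing at least $q$ holes. The given curve and three curves surrounding these groups bound a four-holed sphere. The lantern relation expresses the twist about the given curve in terms of six other twists. Each of these is about a curve with at least one whole group on each side.

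Let $\tau$ be such a twist, and put $\tilde y=\tilde x\tau$. A twist is trivial over the point of any coloring that kills its curve. By Lemma 2.3, $\tau$ is trivial over at least $r+3$ points of $\Omega$. From these choose an $r$-element set $L$ and a further point $z$, all different from $[x]$ and $[y]$. By Lemma 3.2 there is an $s\in P_L$ with $[y]s=z$. Put
$$t=\tau s\tau^{-1}s^{-1}.$$
This lies in the normal subgroup $P_\emptyset$, and it is trivial over $L$ because $\tau$ and $s$ are. Since $\tau$ fixes $\tilde ys$, we have $\tilde xt=\tilde y$. ∎

**Proof of Theorem 3.1.** Let $\phi_1,\dots,\phi_k\in R$ represent the distinct ${\rm Aut}(G)$-orbits that meet $R$.

For large $b$, the exterior provided for $\phi_j$ by (c) has the form $Y_{t_j}$. Indeed, after an isotopy and possibly a reflection, the embedding is standard on the ball of $H'$, and the handles form a framed tangle in the cylinder. Put this tangle in bridge position, and add zigzags until each arc meets the middle level $b$ times. The two halves are then trivial tangles. Identify them with the standard halves, matching the bridges in the order and direction in which they are traversed. The gluing map is a pure braid, and twists about the holes correct the framings.

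We thus obtain framed colorings $\tilde x_j$ and $\tilde y_j\in\tilde x_jP$ with
$$x_j\in\mathcal C_-,\qquad y_j\in\mathcal C_+,\qquad\partial(\tilde x_j,\tilde y_j)=\phi_j .\tag{3}$$
They lie over $\Omega$, by (a) and the surjectivity of $\phi_j$.

Let $L_0$ be the set of points of $\Omega$ represented in $\mathcal C_-\cap\mathcal C_+={\rm Hom}(\pi_1H,G)$. It has at most $|G|^n$ elements. We arrange that the $2k$ points $[x_j],[y_j]$ are distinct and lie outside $L_0$.

To do this, note that a path between base points in $\Sigma_\pm$ is homotopic in $H_\pm$ to a path in $D$ that lies either inside one of the corresponding caps or outside all of them. So dragging a lower cap of $\tilde x_j$, or an upper cap of $\tilde y_j$, preserves (3). At most $|G|$ of the colors are needed to generate $G$. Each cap that contains none of these can be conjugated arbitrarily, and the distinct colorings so obtained represent distinct points. This gives at least $2^{m/2-n-|G|}$ choices for each of the $2k$ points, which is enough when $b$ is large.

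Apply Lemma 3.3 to each pair $\tilde x_j,\tilde y_j$, taking for $L$ the union of $L_0$ and the other $2k-2$ points. The product of the resulting elements is a $t'\in P_{L_0}$ with $\tilde x_jt'=\tilde y_j$ for all $j$.

Now put $L_1=L_0\cup\{[y_1],\dots,[y_k]\}$. Let $E$ be the set of points of $\Omega$ represented in $\mathcal C_-$, other than the $[x_j]$ and the points of $L_0$. Then $Et'\subset\Omega\setminus L_1$. Each of $\mathcal C_\pm$ represents at most $|C|^{m/2+n}=o(|\Omega|)$ points of $\Omega$. By Lemma 3.2, some $t''\in P_{L_1}$ moves all of $Et'$ off the points represented in $\mathcal C_+$. Put $t=t't''$ and $Y=Y_t$.

The element $t$ is trivial over $L_0\cup(\mathcal O\setminus\Omega)$. So the set (1) consists of $\mathcal C_-\cap\mathcal C_+$ and the colorings $\theta x_j$, with $\theta\in{\rm Aut}(G)$. The former have the same restrictions to $\Sigma$ as they have for $H$. The latter restrict to the $\theta\phi_j$. These are distinct from one another because the $\phi_j$ are surjective and inequivalent, and distinct from the former by (b). This proves the first assertion.

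Finally, let $M$ be abelian. The group $P$ fixes every $M$-valued coloring, and acts on its framings by translations. So $t\in[P,P]$ fixes every framed $M$-valued coloring, and the second assertion follows. ∎

The conclusion about $G$ can be checked by a finite computation for each $b$ and $t$. A suitable embedding can therefore be found effectively, by enumerating the pairs $(b,t)$ with $t\in[P,P]$.

## 4. The realization theorem

**Theorem 4.1.** Let $G$ be a nonabelian finite simple group, and let $d$ be $1$ or $2$. Let ${\rm Aut}(G)$ act on a $\mathbb Z^d$-shift of finite type $X$. Suppose that exactly one element $o\in X$ is fixed by all the shifts, and that ${\rm Aut}(G)$ acts freely on $X\setminus\{o\}$. Then there is a $d$-component link $\ell\subset S^3$, with perfect commutator subgroup, such that the ${\rm Aut}(G)$-actions on $\Phi_G(\ell)$ and $X$ are conjugate.

We first put $X$ in a convenient form. Write $\mathbf 1=(1,\dots,1)\in G^n$.

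**Lemma 4.2.** Up to conjugacy of actions, we may assume that
$$X=\{x\in(G^n)^{\mathbb Z^d}:\ \hbox{for each }v,\ \ x_v=\mathbf 1\ \hbox{ or }\ (\sigma^vx)|_U\in\mathcal P\},$$
where

(i) $\mathcal A\subset G^n$ is a union of ${\rm Aut}(G)$-orbits of generating tuples, and each orbit contains a tuple with first entry in $C$;

(ii) $U\subset\mathbb Z^d$ is finite and contains $0$;

(iii) $\mathcal P\subset(\mathcal A\cup\{\mathbf 1\})^U$ is an invariant set of nonconstant patterns $p$, each with $p_0\in\mathcal A$.

**Proof.** After replacing $x_v$ by $((\theta x)_v)_{\theta\in{\rm Aut}(G)}$, we may assume that the action is by permutations of symbols. The configuration $o$ is constant, and by its uniqueness its symbol $*$ is fixed by the action.

The action is free on the compact set $\{x:x_0\ne*\}$. So there is a finite set $U_0\ni0$ such that $x|_{U_0}$ has trivial stabilizer whenever $x_0\ne*$. Recode by replacing each $x_v\ne*$ with $(\sigma^vx)|_{U_0}$. The symbols other than $*$ are now permuted freely. For large $n$ we can identify them equivariantly with a set $\mathcal A$ as in (i), and identify $*$ with $\mathbf 1$.

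Suppose $X$ is defined by its patterns on a finite set $U_1$. Choose $U\supset U_1-U_1$ so large that no constant $U$-pattern with symbol in $\mathcal A$ occurs in $X$. This is possible by compactness, since $o$ is the only constant configuration. Let $\mathcal P$ be the set of $U$-patterns $p$ occurring in $X$ with $p_0\ne\mathbf 1$.

Every element of $X$ satisfies the displayed condition. Conversely, suppose that $x$ satisfies it. On a translate of $U_1$, either $x$ agrees with $o$, or $x_v\ne\mathbf 1$ at some site $v$. In the second case the translate lies in $v+U$. In both cases the pattern is allowed, so $x\in X$. ∎

Let $\Lambda=\mathbb Z^d$, and let $F$ be the free group on $u_1,\dots,u_n$. The kernel $F_\Lambda$ of the projection $\Lambda*F\to\Lambda$ is free on the elements $u_{i,v}=v^{-1}u_iv$. We identify ${\rm Hom}(F_\Lambda,G)$ with $(G^n)^\Lambda$ by setting $x_v=(x(u_{1,v}),\dots,x(u_{n,v}))$.

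**Lemma 4.3.** There is a $w\in F_\Lambda$, lying in the normal closure of $\Lambda$ in $\Lambda*F$, with the following property. If $x|_U\in\mathcal P$ then $x(w)$ is the first entry of $x_0$, and otherwise $x(w)=1$.

**Proof.** Lemma 2.1 gives a word $w_1$ in the $u_{i,v}$, $v\in U$, with these values. Let $w_2\in F$ be obtained from $w_1$ by replacing each $u_{i,v}$ with $u_i$. Then $x(w_2)$ is the value of $w_1$ on a constant pattern, and so is always $1$. The word $w=w_1w_2^{-1}$ has the required values, and it is killed by the projection $\Lambda*F\to F$. ∎

**Proof of Theorem 4.1.** Let $\ell_0$ be the unknot if $d=1$ and the Hopf link if $d=2$. Its exterior $E_0$ has fundamental group $\Lambda$.

In a small ball in $E_0$ take a handlebody $H=S\times[0,1]$, where $S$ is a planar disk with holes numbered $0,\dots,n$. Let $\alpha_i,\beta_i$ be a standard system on $\Sigma=\partial H$, with $\alpha_i$ parallel to the $i$-th hole. We base these curves so that they form standard generators of $\pi_1\Sigma$. Let $H_1$ be $H$ with the handle encircled by $\beta_0$ removed. Then
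$$\pi_1(E_0\setminus{\rm int}\,H_1)=\Lambda*F .$$
In this group $\beta_i=u_i$ for $i\ge1$, while $\beta_0$ and all the $\alpha_i$ are trivial.

By Lemma 4.3, $w$ is a product of conjugates of meridians of $\ell_0$ and their inverses. For each factor, push a finger of the $0$-th handle along the conjugating path and across $\ell_0$. We keep the names $H,\Sigma,\alpha_i,\beta_i$ for the result. Now $\alpha_0$ represents $w$ in $\Lambda*F$, and the other generators have the same images as before. These moves are isotopies of $H$ in $S^3$. So we still have a Heegaard splitting $S^3=H\cup_\Sigma H'$, with $\ell_0\subset H'$.

For $a=(a_1,\dots,a_n)\in\mathcal A$, define a surjection $\phi_a:\pi_1\Sigma\to G$ by
$$\phi_a(\alpha_0)=a_1,\qquad\phi_a(\beta_0)=1,\qquad\phi_a(\alpha_i)=1,\qquad\phi_a(\beta_i)=a_i\quad(i\ge1).$$
We apply Theorem 3.1 to $R=\{\phi_a:a_1\in C\}$, using a different standard system. Let $\alpha_0',\dots,\alpha_n'$ be nested circles in $S\times\{1\}$, with $\alpha_i'$ surrounding holes $0,\dots,i$. Dual disks in $H$ lie over arcs joining hole $i$ to hole $i+1$, and hole $n$ to the outer boundary.

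With suitable orientation, $\alpha'_i$ is a product of a conjugate of $\alpha_0$ and conjugates of $\alpha_1^{\pm1},\dots,\alpha_i^{\pm1}$. Hence $\phi_a(\alpha'_i)$ is conjugate to $a_1$, which gives condition (a). Condition (b) holds because $a\neq\mathbf 1$.

For (c) we use D. Johnson's theorem [Jo80]: if a finitely generated group is normally generated by an element $g$, then some knot group maps onto it with a meridian going to $g$. Apply this to $a_1\in G$, and take the connected sum of the knot with its reversed mirror image. We obtain a knot whose group maps onto $G$, with meridian going to $a_1$ and longitude to $1$.

The disks bounded by the $\alpha_i$ decompose $H'$ into a ball and $n+1$ handles. Embed the ball and the $0$-th handle as a tubular neighborhood of this knot, with $\alpha_0$ the meridian and $\beta_0$ the longitude. For $i\ge1$, run the $i$-th handle through the knot exterior so that $\beta_i$ has image $a_i$. The representation of the knot group restricts to the exterior of this embedding, and it extends $\phi_a$. This proves (c).

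Re-embed $H'$ as in Theorem 3.1, with exterior $Y$, and let $\ell$ be the image of $\ell_0$. The exterior of $\ell$ is $W\cup_\Sigma Y$, where $W=E_0\setminus{\rm int}\,H$.

The map $\pi_1W\to\pi_1E_0=\Lambda$ kills $\pi_1\Sigma$, because $w\in F_\Lambda$. It therefore extends to a map $\Pi\to\Lambda$ that kills $\pi_1Y$. Both maps are split by the peripheral copy of $\Lambda$. Let $K_W$ and $K'$ be their kernels.

The cover corresponding to $K'$ is obtained from the connected $\Lambda$-cover of $W$ by attaching a copy of $Y$ along each lift of $\Sigma$. So a homomorphism on $K'$ consists of a homomorphism $\rho$ on $K_W$, together with an extension over $Y$ of each restriction $(\sigma^v\rho)|_{\pi_1\Sigma}$. If the target is $G$ or an abelian group, Theorem 3.1 says that these extensions are unique and tells us when they exist.

For an abelian target they exist exactly when $\rho$ kills all conjugates of $\beta_0,\dots,\beta_n$. These conjugates generate $K_W$, so $\rho$ is trivial. Thus $K'$ is perfect. Since $\Pi/K'$ is abelian, $K'$ is the commutator subgroup $K$. In particular, when $d=2$ the linking number of $\ell$ is $\pm1$.

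For the target $G$ they exist exactly when each $(\sigma^v\rho)|_{\pi_1\Sigma}$ either kills every $\beta_i$ or equals $\phi_a$ for some $a\in\mathcal A$. In both cases $\beta_0$ is killed. Now $\pi_1W/\langle\!\langle\beta_0\rangle\!\rangle=\Lambda*F$. So $\rho$ factors through $F_\Lambda$, and is a configuration $x\in(G^n)^\Lambda$. In terms of $x$, the condition at $v$ reads
$$x_v=\mathbf 1,\qquad\hbox{or}\qquad x_v\in\mathcal A\ \hbox{ and }\ (\sigma^vx)(w)\hbox{ is the first entry of }x_v .$$
First entries of members of $\mathcal A$ are nontrivial. By Lemma 4.3, the second alternative is therefore equivalent to $(\sigma^vx)|_U\in\mathcal P$.

We have obtained a bijection $\Phi_G(\ell)\to X$. It is given by evaluation on elements of $K$, so it is continuous and commutes with ${\rm Aut}(G)$. It commutes with the shifts by construction. By compactness it is a conjugacy. ∎

**Corollary 4.4.** An action of $S_5={\rm Aut}(A_5)$ on a $\mathbb Z$-shift of finite type is conjugate to $\Phi_{A_5}(k)$, for some knot $k$ with trivial Alexander polynomial, if and only if the shift has exactly one fixed point and the action is free on its complement.

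**Proof.** A knot has trivial Alexander polynomial exactly when $K$ is perfect. So sufficiency is Theorem 4.1.

Conversely, a representation fixed by the shift extends to $\Pi$ with the meridian sent to $1$. It is trivial, since the meridian normally generates $\Pi$. If $K$ is perfect then every nontrivial representation in $A_5$ is onto, because the proper subgroups of $A_5$ are solvable. Its stabilizer in $S_5$ is then trivial. ∎

**Example 4.5.** The element $o$ need not be isolated. Take the alphabet $\{*\}\cup S_5$, and require that every symbol other than $*$ be followed by $*$. Let $S_5$ fix $*$ and act on itself by left multiplication. By Corollary 4.4, this mixing shift is the representation shift of a knot. Its stabilizers are not all equal, so its quotient is nonexpansive by [SW05, Theorem 4.1].

## 5. Covers, decision problems and topological quantum field theories

**Theorem 5.1.** Let $G$ be a nonabelian finite simple group, and let $Z$ be any $\mathbb Z^d$-shift of finite type, with $d=1$ or $2$. Then there is a $d$-component link $\ell$, with perfect commutator subgroup, such that ${\rm Cov}_G(\ell)$ is conjugate to $Z$. A diagram of $\ell$ can be computed from a list of forbidden patterns for $Z$.

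**Proof.** Let $\iota$ be a nontrivial inner automorphism of $G$. Put
$$X=\{o\}\sqcup(Z\times{\rm Aut}(G)),\qquad\sigma^v(z,\theta)=(\sigma^vz,\ \theta\iota^{v_1}),\tag{4}$$
where $v_1$ is the first coordinate of $v$. Let ${\rm Aut}(G)$ act by left multiplication on the second factor. Then $X$ is an SFT, with symbol $(z_v,\theta\iota^{v_1})$ at $v$, and it satisfies the hypotheses of Theorem 4.1. In the proof of that theorem, every configuration other than $o$ contains a generating tuple, and so corresponds to a surjection. Hence ${\rm Cov}_G(\ell)$ is conjugate to $(X\setminus\{o\})/{\rm Aut}(G)=Z$.

For this $X$, data satisfying Lemma 4.2 can be written down directly. Take for $U$ a box, centered at $0$, that contains the neighbors of $0$ and the shapes of the forbidden patterns. Take for $\mathcal P$ the patterns $(z_v,\theta\iota^{v_1})_{v\in U}$ in which no forbidden pattern appears. The word $w$ is found by enumeration, as is the braid $t$ of section 3. The finger moves and the re-embedding then give an explicit diagram. ∎

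**Corollary 5.2.** Fix a nonabelian finite simple group $G$. For each of the following questions, there is no algorithm that answers it for all two-component link diagrams.

(i) Does the commutator subgroup of the link group map onto $G$?

(ii) Does the universal abelian cover of the link exterior have a connected five-sheeted cover?

(iii) Does the link exterior have a finite abelian cover whose fundamental group maps onto $G$?

**Proof.** Emptiness of a $\mathbb Z^2$-SFT is undecidable [Be66], and so is the existence of a finite orbit [GK72]. Let $\ell$ be the link constructed from $Z$ in Theorem 5.1. The answer to (i) is yes exactly when $Z$ is nonempty.

For (ii), take $G=A_5$. The only transitive perfect subgroup of $S_5$ is $A_5$. So the perfect group $K$ has a subgroup of index five exactly when it maps onto $A_5$.

The groups in (iii) are the $K\rtimes\Lambda'$, with $\Lambda'$ of finite index in $\Lambda$. Under a surjection $K\rtimes\Lambda'\to G$, the image of $K$ is normal with abelian quotient, and so is all of $G$. The restriction to $K$ gives an element of $Z$ fixed by $\Lambda'$. Conversely, a finite orbit in $Z$ lifts to a finite orbit in (4). This gives a surjection $K\to G$ fixed by some $\Lambda'$ of finite index, and it extends to $K\rtimes\Lambda'$ by sending $\Lambda'$ to $1$. So the answer to (iii) is yes exactly when $Z$ has a finite orbit. ∎

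D. Lind [Li84] showed that the entropies of nonempty $\mathbb Z$-SFTs are the numbers $\frac1j\log\lambda$, with $j\ge1$ and $\lambda$ a Perron number. M. Hochman and T. Meyerovitch [HM10] showed that the entropies of nonempty $\mathbb Z^2$-SFTs are the nonnegative numbers that are infima of computable sequences of rationals. For nonempty $Z$, the shift (4) has the same entropy as $Z$. This proves the following.

**Corollary 5.3.** Fix a nonabelian finite simple group $G$. The entropies of the shifts $\Phi_G(k)$ of knots are exactly the numbers $\frac1j\log\lambda$, with $j\ge 1$ and $\lambda$ Perron. The entropies of the shifts $\Phi_G(\ell)$ of two-component links are exactly the nonnegative infima of computable sequences of rationals. In particular, some link has a representation shift with noncomputable entropy.

We end with the reduced shift. Suppose a finite group acts by permuting the states of a zero-one matrix. The reduced shift is given by the matrix indexed by orbits of states, whose entries count the edges from one state of an orbit into another orbit. Its conjugacy class depends only on the action [SW05, Theorem 3.6]. For the action of $G$ on $\Phi_G(k)$ by inner automorphisms, this is the matrix that Quinn's topological quantum field theory assigns to the knot exterior cut along a Seifert surface [SW05, §5]. Its strong shift equivalence class is Gilmer's invariant.

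**Corollary 5.4.** Fix a nonabelian finite simple group $G$. For every $\mathbb Z$-shift of finite type $Z$, there is a knot whose reduced shift is the disjoint union of a fixed point and $|{\rm Out}(G)|$ copies of $Z$. Consequently, there are two knots with trivial Alexander polynomial whose matrices in Quinn's theory for $G$ are shift equivalent over $\mathbb Z_+$, but not strong shift equivalent.

**Proof.** Present $Z$ by a zero-one matrix $A$. Apart from $o$, the shift (4) has states $(i,\theta)$, with an edge from $(i,\theta)$ to $(j,\theta\iota)$ whenever $A(i,j)=1$. The orbit of $(i,\theta)$ under inner automorphisms is determined by $i$ and the class of $\theta$ in ${\rm Out}(G)$. Edges preserve this class. The reduced matrix is therefore $(1)\oplus A\oplus\dots\oplus A$.

K.H. Kim and F. Roush [KR99] found two irreducible shifts of finite type that are shift equivalent but not conjugate. The reduced shifts of the corresponding knots are shift equivalent. They are not conjugate, since a conjugacy preserves irreducible components. ∎
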